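\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title[Finite Products of Ramsey's Theorem]{Finite Products of Ramsey's Theorem\\ in the Weihrauch Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\In}{\subseteq}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\leqC}{\leq_{\mathrm{c}}}
\newcommand{\leqSC}{\leq_{\mathrm{sc}}}
\newcommand{\leqSOC}{\leq_{\mathrm{soc}}}
\newcommand{\nleqC}{\not\leq_{\mathrm{c}}}
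\newcommand{\nleqSOC}{\not\leq_{\mathrm{soc}}}
\newcommand{\lW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We determine when one finite product of Ramsey's theorems is reducible to another.
For every cardinality $n\geq2$, a product with $k_1,\dots,k_r$ colors is reducible to a product with $l_1,\dots,l_s$ colors if and only if the numbers $k_i$ can be distributed over $s$ bins such that the product of the numbers in bin $j$ is at most $l_j$.
This criterion is the same for strong Weihrauch, Weihrauch and computable reducibility, and for the strong reducibilities it also holds for $n=1$.
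In particular, for $n,k\geq2$ no finite number of factors with $k$ colors can replace one factor with $k+1$ colors.
This answers a question of Brattka and Rakotoniaina for all $k$ and extends theorems of Liu and of Cervelle, Gaudelier and Patey for three versus two colors.
We also classify finite products of different cardinalities. The classification is complete for computable reducibility. For Weihrauch reducibility to a product that has a factor of cardinality at least two, one configuration remains open.
Our main tool is a selection theorem for $\Pi^0_1$--classes with a projection of positive measure, which holds in every Scott ideal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

This article is about the trade-off between the number of colors and the number of parallel applications of Ramsey's theorem.
We first fix some notation.

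We write $[M]^n$ for the set of $n$--element subsets of $M$, and we identify $k\in\IN$ with $\{0,\dots,k-1\}$.
A set $H\In\IN$ is {\em homogeneous of color $a$} for a coloring $f:[\IN]^n\to k$ if $f(A)=a$ for all $A\in[H]^n$.
The problem $\RT_{n,k}$, Ramsey's theorem for {\em cardinality} $n$ and $k$ colors, asks for an infinite homogeneous set for a given $f$.
Its restriction to {\em stable} colorings, i.e., to those for which $\lim_x f(A\cup\{x\})$ exists for all $A\in[\IN]^{n-1}$, is denoted by $\SRT_{n,k}$.
In $\RT_{n,\IN}$ the coloring may have any finite range in $\IN$, and in $\RT_{n,+}$ the number of colors is part of the input.
The reducibilities that appear below are recalled in Section~\ref{sec:preliminaries}.

Two basic rules allow one to merge parallel applications of Ramsey's theorem.
The first is \cite[Proposition~2.1]{DDH+16} and the second is \cite[Theorem~3.24]{BR17}.

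\begin{theorem}[Dorais et al.\ 2016~\cite{DDH+16}, Brattka and Rakotoniaina 2017~\cite{BR17}]
\label{thm:rules}
For all $n,k,l\geq1$ we have
\begin{enumerate}
\item $\RT_{n,k}\times\RT_{n,l}\leqSW\RT_{n,kl}$,
\item $\RT_{n,\IN}\times\RT_{n+1,k}\leqSW\RT_{n+1,k+1}$.
\end{enumerate}
\end{theorem}

Brattka and Rakotoniaina combined the second rule with their results on parallelization to show that each further color and each further factor adds strength \cite[Theorem~4.22 and Proposition~4.24]{BR17}.

\begin{theorem}[Brattka and Rakotoniaina 2017~\cite{BR17}]
\label{thm:BR}
$\RT_{n,k}\lW\RT_{n,k+1}$ and $\RT_{n,k}^m\lW\RT_{n,k}^{m+1}$ for all $n,m\geq1$ and $k\geq2$.
\end{theorem}

The statement on colors was found independently by Hirschfeldt and Jockusch \cite{HJ16} and by Patey \cite{Pat16}, who proved the stronger result $\SRT_{n,k+1}\nleqC\RT_{n,k}$ for $n,k\geq2$.
These results do not compare the two ways of adding strength with each other.
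For $n=1$ a color can be traded for factors, since $\RT_{1,k+1}\leqW\RT_{1,2}^k$ \cite[Proposition~3.23]{BR17}, and such reductions were studied further by Dzhafarov, Goh, Hirschfeldt, Patey and Pauly \cite{DGH+20}.
Brattka and Rakotoniaina asked whether $\RT_{n,k}^*\equivW\RT_{n,+}$ holds for $n,k\geq2$ \cite[Question~3.22]{BR17}.
The strongest results in this direction that we know of are the following.

\begin{theorem}[Liu 2023~\cite{Liu23}]
\label{thm:Liu}
$\RT_{1,3}\nleqSOC\RT_{1,2}^*$ and $\SRT_{2,3}\nleqC\SRT_{2,2}^*$.
\end{theorem}

\begin{theorem}[Cervelle, Gaudelier and Patey 2024~\cite{CGP24}]
\label{thm:CGP}
$\RT_{n,3}\nleqC\RT_{n,2}^*$ for all $n\geq2$.
\end{theorem}

Both theorems compare three colors with two. The corresponding question for $k+1$ and $k$ colors is formulated in \cite[Question~1.1]{CGP24}.
We settle the comparison for arbitrary numbers of colors and arbitrary numbers of factors on both sides.
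For a tuple $\bk=(k_1,\dots,k_r)$ we write $\RT_{n,\bk}:=\RT_{n,k_1}\times\dots\times\RT_{n,k_r}$, and likewise $\SRT_{n,\bk}$.

\begin{definition}[Packings]
Let $\bk=(k_1,\dots,k_r)$ and $\bl=(l_1,\dots,l_s)$ be tuples of positive integers.
We say that $\bk$ {\em packs into} $\bl$, in symbols $\bk\preceq\bl$, if there is a map $\pi:\{1,\dots,r\}\to\{1,\dots,s\}$ with
\[\prod_{i\in\pi^{-1}(j)}k_i\leq l_j\quad\text{for all }j=1,\dots,s,\]
where the empty product is $1$.
If $\pi$ can be chosen such that at least one of these inequalities is strict, then $\bk$ packs into $\bl$ {\em with a spare color}.
\end{definition}

Our main result says that, within one cardinality $n\geq2$, the first rule of Theorem~\ref{thm:rules} accounts for all reductions.

\begin{theorem}[Packing theorem]
\label{thm:main}
Let $n\geq2$, and let $\bk,\bl$ be non-empty tuples of integers $\geq2$. The following are equivalent:
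\begin{enumerate}
\item $\bk\preceq\bl$,
\item $\RT_{n,\bk}\leqSW\RT_{n,\bl}$,
\item $\RT_{n,\bk}\leqW\RT_{n,\bl}$,
\item $\RT_{n,\bk}\leqC\RT_{n,\bl}$,
\item $\SRT_{n,\bk}\leqSW\SRT_{n,\bl}$,
\item $\SRT_{n,\bk}\leqC\RT_{n,\bl}$.
\end{enumerate}
Moreover, for each of $\leqSW$, $\leqSC$ and $\leqSOC$, the problem $\RT_{1,\bk}$ is reducible to $\RT_{1,\bl}$ if and only if $\bk\preceq\bl$.
\end{theorem}

Figure~\ref{fig:packing} shows the first few degrees.

\begin{figure}[htb]
\begin{tikzpicture}[every node/.style={fill=black!15}]
\node (a2) at (0,0) {$2$};
\node (a3) at (1.8,1.4) {$3$};
\node (a4) at (3.6,1.4) {$4$};
\node (a5) at (5.4,1.4) {$5$};
\node (a6) at (7.2,1.4) {$6$};
\node (a7) at (9,1.4) {$7$};
\node (a8) at (10.8,1.4) {$8$};
\node (a22) at (1.8,-1.4) {$2,2$};
\node (a23) at (4.5,0) {$2,3$};
\node (a24) at (8.1,0) {$2,4$};
\node (a222) at (5.4,-1.4) {$2,2,2$};
\foreach \from/\to in {a8/a7,a7/a6,a6/a5,a5/a4,a4/a3,a3/a2,a22/a2,a4/a22,a23/a3,a23/a22,a222/a22,a6/a23,a24/a23,a24/a4,a24/a222,a8/a24}
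  \draw[->,thick] (\from) -- (\to);
\end{tikzpicture}
\caption{The problems $\RT_{n,\bk}$ with $k_1\cdots k_r\leq8$ for fixed $n\geq2$. Arrows point from the stronger to the weaker problem, and there are no reductions other than those given by directed paths.}
\label{fig:packing}
\end{figure}

Patey's method of counting preserved hyperimmunities applies when there is one factor on the right-hand side, and \cite[Section~1.2]{CGP24} explains why it fails for several factors.
For our separations we keep the forcing framework that Liu introduced for that situation \cite{Liu23,CGP24}.
It leads to a $\Pi^0_1$--class of pairs of instances, and the difficulty is to extract weak reservoirs from this class.
In \cite{Liu23,CGP24} this is done with the help of two members of the class that satisfy a cross-constraint, and it requires special basis theorems.
We use a counting argument that involves the whole class.
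It produces the packing condition, and it needs no closure property beyond weak K\H{o}nig's lemma.

The article is organized as follows.
Section~\ref{sec:preliminaries} collects definitions and known facts.
Section~\ref{sec:reductions} contains the positive results, including a new absorption rule for smaller cardinalities.
In Section~\ref{sec:selection} we prove the selection theorem (Theorem~\ref{thm:selection}), and in Section~\ref{sec:equal} we derive the packing theorem and its consequences.
Section~\ref{sec:different} treats products of different cardinalities, for computable reducibility in Theorem~\ref{thm:mixed-c} and for Weihrauch reducibility in Theorem~\ref{thm:mixed-W}.

\section{Preliminaries}
\label{sec:preliminaries}

A {\em problem} is a partial multi-valued function whose instances and solutions are coded in Baire space.
We refer to \cite{BR17} for the Weihrauch lattice and to \cite{Hir15} for the background from computability theory.

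\begin{definition}[Reducibilities]
Let $P$ and $Q$ be problems.
\begin{enumerate}
\item $P\leqC Q$ if every instance $x$ of $P$ computes an instance $w$ of $Q$ such that $x\oplus z$ computes a solution of $x$ for every solution $z$ of $w$.
\item $P\leqSC Q$ if this holds with $z$ in place of $x\oplus z$.
\item $P\leqW Q$ and $P\leqSW Q$ are defined as in (1) and (2), respectively, but with two fixed Turing functionals that perform the two computations.
\item $P\leqSOC Q$ is defined as in (2), but $w$ need not be computable from $x$.
\end{enumerate}
\end{definition}

These relations are called {\em computable}, {\em strong computable}, {\em Weihrauch}, {\em strong Weihrauch} and {\em strong omniscient computable} reducibility.
They are transitive and compatible with the product $P\times Q$, which asks for solutions of one instance of each factor.
The relation $\leqSW$ implies all the others, $\leqW$ and $\leqSC$ imply $\leqC$, and $\leqSC$ implies $\leqSOC$.
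By $P^m$ we denote the $m$--fold product, and in $P^*$ the number $m$ is part of the input.

A reduction $P\leqW Q*R$ to a compositional product is a uniform computation of $P$ that first calls $R$ once and then calls $Q$ once \cite{BP18}.
The problem $\WKL^{(m)}$ asks for a path through an infinite binary tree that is given as an $m$--fold iterated limit.
Thus a computable instance of $\WKL^{(m)}$ uniformly describes a $\emptyset^{(m)}$--computable tree.
The next fact follows from \cite[Corollaries~4.14, 4.15 and Fact~2.3]{BR17}.

\begin{fact}
\label{fact:upper}
Let $a,l\geq1$ and $m\geq0$. Then $\RT_{a+m,l}\leqW\RT_{a,l}*\WKL^{(m)}$.
If $a\leq m$, then $\RT_{a,l}\leqW\WKL^{(m)}$.
\end{fact}

By a {\em Scott ideal} we mean a countable non-empty family $\Sc$ of sets that is closed under joins and downwards under $\leqT$, and that contains a path through each of its infinite binary trees.
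A {\em $\Pi^0_1(\Sc)$--class} is a class that is $\Pi^0_1$ relative to some member of $\Sc$.
We only consider such classes in products of finite sets of bounded size.
The following facts are classical \cite{Sco62,JS72}. The second is the effective completeness theorem, and the third uses the low basis theorem.

\begin{fact}
\label{fact:Scott}
Let $\Sc$ be a Scott ideal.
\begin{enumerate}
\item Every non-empty $\Pi^0_1(\Sc)$--class has a member in $\Sc$.
\item Every consistent set of sentences in $\Sc$, in a computable language, has a countable model whose elementary diagram is in $\Sc$.
\item For every set $Z$ there are a set $V$ with $V'\leqT Z'$ and a Scott ideal that contains $Z$ and consists of $V$--computable sets.
\end{enumerate}
\end{fact}

We will use Fact~\ref{fact:upper} in the following form.

\begin{lemma}[Descent to pairs]
\label{lem:descent}
Let $n\geq2$, let $\bl=(l_1,\dots,l_s)$, and let $R$ be a possibly empty finite product of problems $\RT_{a,l}$ with $a\leq n-2$.
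From an index $w$ of a computable instance of $\RT_{n,\bl}\times R$ we can compute a $\emptyset^{(n-2)}$--index of an infinite binary tree $T$ with the following properties.
\begin{enumerate}
\item From $w$ and any $p\in[T]$ we can uniformly compute colorings $f_j:[\IN]^2\to l_j$ for $j=1,\dots,s$.
\item From $w$, $p$ and any infinite homogeneous sets for $f_1,\dots,f_s$ we can uniformly compute a solution of the given instance.
\end{enumerate}
Moreover, every computable instance of $\RT_{a,l}$ with $a\leq n-1$ has a solution in every Scott ideal that contains $\emptyset^{(n-2)}$.
\end{lemma}
\begin{proof}
We apply Fact~\ref{fact:upper} with $m=n-2$ to each factor, and we merge the finitely many trees into one tree whose paths are the joins of their paths.
For the last statement we use $\RT_{a,l}\leqW\RT_{1,l}*\WKL^{(n-2)}$.
The tree has a path $p$ in the ideal, and every $p$--computable instance of $\RT_{1,l}$ has a $p$--computable solution.
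\end{proof}

\section{Packings and Absorption}
\label{sec:reductions}

We begin with the easy direction of Theorem~\ref{thm:main}, which is the first rule of Theorem~\ref{thm:rules} applied to each bin.

\begin{proposition}[Packings]
\label{prop:packing}
If $\bk\preceq\bl$, then $\RT_{n,\bk}\leqSW\RT_{n,\bl}$ and $\SRT_{n,\bk}\leqSW\SRT_{n,\bl}$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Let $\pi$ be a packing, and let $g_i:[\IN]^n\to k_i$ be given.
For each $j$ we color $A$ by a code below $l_j$ of the tuple $(g_i(A))_{i\in\pi^{-1}(j)}$.
This coloring is stable if the $g_i$ are, and each of its homogeneous sets is homogeneous for all $g_i$ with $\pi(i)=j$.
\end{proof}

A coloring of cardinality $a\leq m$ can be regarded as a coloring of cardinality $m$ that depends only on the $a$ smallest elements, and this does not change its infinite homogeneous sets.
Hence every finite product of Ramsey's theorems of cardinalities at most $m$ is strongly Weihrauch reducible to $\RT_{m,\IN}$.

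The second rule of Theorem~\ref{thm:rules} spends one color in order to accommodate such a factor.
This color can be saved if we either give up uniformity or widen the gap between the cardinalities.
The idea of coloring by an order comparison is familiar from the derivation of the cohesiveness principle from Ramsey's theorem for pairs in \cite{CJS01}.

\begin{proposition}[Absorption]
\label{prop:absorption}
For all $k\geq2$ we obtain
\begin{enumerate}
\item $\RT_{n-1,\IN}\times\RT_{n,k}\leqSC\RT_{n,k}$ for $n\geq2$,
\item $\RT_{n-2,\IN}\times\RT_{n,k}\leqW\RT_{n,k}$ for $n\geq3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $g:[\IN]^{n-1}\to\IN$ have finite range, and let $f:[\IN]^n\to k$.
For $x_1<\dots<x_n$ we put $u:=g\{x_1,\dots,x_{n-1}\}$, $v:=g\{x_2,\dots,x_n\}$ and
\[h\{x_1,\dots,x_n\}:=\begin{cases}
0&\text{if }u<v,\\
1&\text{if }u>v,\\
f\{x_1,\dots,x_n\}&\text{if }u=v.
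\end{cases}\]
Let $H$ be an infinite homogeneous set for $h$.
If its color is not $1$, then $u\leq v$ holds throughout $[H]^n$.
By sliding a window of length $n-1$ along $A\cup B$ we obtain $g(A)\leq g(B)$ for all $A,B\in[H]^{n-1}$ with $\max A<\min B$.
In this case we choose $A$ such that $g(A)$ is the maximum of $g$ on $[H]^{n-1}$.
If the color is $1$, then the inequalities are reversed, and we choose $A$ such that $g(A)$ is the minimum.
In both cases $H_A:=\{x\in H:x>\max A\}$ is homogeneous for $g$ of color $g(A)$.
Thus $h$ agrees with $f$ on $[H_A]^n$, and $H_A\leqT H$ is homogeneous for $f$ too.

(2) Given $g_0:[\IN]^{n-2}\to\IN$ with finite range, we follow the proof of \cite[Theorem~3.24]{BR17} and define $g:[\IN]^{n-1}\to2$ by $g(A)=0$ if and only if $A$ is homogeneous for $g_0$.
We apply the construction of (1) to $g$ and $f$.
By Ramsey's theorem every infinite set has a subset of $g$--color $0$.
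Hence the color of $H_A$ under $g$ is $0$, which means that the extremal value in (1) is $0$.
So any $A\in[H]^{n-1}$ with $g(A)=0$ can be used, and we find one uniformly from $H$ and $g_0$.
Any two $(n-2)$--element subsets of $H_A$ are connected by exchanging one element at a time, and such an exchange preserves the value of $g_0$.
Therefore $H_A$ is homogeneous for $g_0$ and for $f$.
\end{proof}

\section{A Selection Theorem for Scott Ideals}
\label{sec:selection}

In this section and the next, $\bk=(k_1,\dots,k_r)$ is a non-empty tuple of integers $\geq2$, the index $i$ ranges over $1,\dots,r$, and $j$ ranges over $1,\dots,s$ for some $s\geq1$.
We equip the space
\[\Omega:=k_1^\IN\times\dots\times k_r^\IN\]
of instances of $\RT_{1,\bk}$ with the uniform product measure.
A {\em literal} of {\em type} $i$ and {\em position} $y$ is a triple $(i,y,a)$ with $a<k_i$.
It is {\em true} of $c\in\Omega$ if $c_i(y)=a$, and {\em false} otherwise.

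In the next theorem one should think of $(c,d)\in\QQ$ as saying that $d$ encodes $c$.
The conclusion provides homogeneous sets on the side of $d$ that determine only finitely many values of some $c_i$.

\begin{theorem}[Selection]
\label{thm:selection}
Let $\Sc$ be a Scott ideal, let $X_1,\dots,X_s\in\Sc$ be infinite, and let $C_1,\dots,C_s$ be non-empty finite sets with $\bk\not\preceq(|C_1|,\dots,|C_s|)$.
Let
\[\QQ\In\Omega\times C_1^{X_1}\times\dots\times C_s^{X_s}\]
be a $\Pi^0_1(\Sc)$--class whose projection to $\Omega$ has positive measure.
Then there are a type $i$, colors $e_j\in C_j$ and infinite sets $Y_j\In X_j$ in $\Sc$ with the following property.
For all but finitely many literals $L$ of type $i$ there is some $(c,d)\in\QQ$ such that $L$ is false of $c$ and $d_j(x)=e_j$ for all $j$ and all $x\in Y_j$.
\end{theorem}
\begin{proof}
After re-indexing we can assume that $X_j=\IN$ for all $j$.
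The measure of the projection of a $\Pi^0_1$--class can only be approximated from above.
Therefore we first replace $\QQ$ by a single level of its tree, of nonstandard height, where all counting questions are decidable.

\step{1.\ Step: A nonstandard level.}
Let $\Omega_t:=\prod_ik_i^t$ and $D_t:=\prod_jC_j^t$ be the sets of tuples of words of length $t$.
In $\Sc$ there is a sequence of finite sets $T_t\In\Omega_t\times D_t$, closed under taking prefixes, such that $(c,d)\in\QQ$ if and only if $(c|_t,d|_t)\in T_t$ for all $t$.
Let $\beta>0$ be a rational lower bound for the measure of the projection of $\QQ$.
We extend Peano arithmetic by constants $N,B_0,\sigma$ and by the following axioms:
\begin{itemize}
\item $B_0$ codes a subset of $\Omega_N$ with $|B_0|\geq\beta|\Omega_N|$, and $\sigma$ codes a map $B_0\to D_N$;
\item for each $t\in\IN$: $N>t$, and $(\rho|_t,\sigma(\rho)|_t)\in T_t$ for all $\rho\in B_0$.
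\end{itemize}
In the second group of axioms the elements of $T_t$ are listed explicitly, so the set of axioms belongs to $\Sc$.
Any finitely many of the axioms are true in $\IN$ if $N$ is large, $B_0$ is the projection of $T_N$, and $\sigma$ chooses witnesses.
By Fact~\ref{fact:Scott} there is a model $\MM$ with elementary diagram $\Delta\in\Sc$.
We identify $\IN$ with the standard part of $\MM$, and we call sets that are coded in $\MM$ {\em internal}.

For internal $B\In\Omega_N$ let $\nu(B):=|B|/|\Omega_N|$, computed in $\MM$.
The rules of finite counting are provable in Peano arithmetic, so they apply to $\nu$.
We call $B$ {\em large} if $\nu(B)\geq\delta$ for some standard rational $\delta>0$.
Until the last step, literals may have any position $y<N$ in $\MM$, and we identify $(i,y,a)$ with the internal set $\{\rho\in\Omega_N:\rho_i(y)=a\}$.
For $x<N$ and $b\in C_j$ we put
\[A_{j,x,b}:=\{\rho\in B_0:\sigma(\rho)_j(x)=b\}.\]
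For fixed $j$ and $x$ these sets partition $B_0$.

\step{2.\ Step: A maximal state.}
A {\em state} is a tuple $(B,U_1,\dots,U_s)$, where $B\In B_0$ is internal and large and the $U_j\In\IN$ are infinite members of $\Sc$.
A state {\em pins} the triple $(j,b,i)$, where $b\in C_j$, if there are literals $L_x$ of type $i$ with pairwise different positions such that
\[B\cap A_{j,x,b}\In L_x\quad\text{for all }x\in U_j.\]
No effectivity is required of the family $(L_x)_x$.
The tuple $(B_0,\IN,\dots,\IN)$ is a state, and there are only finitely many triples.
We fix a state $(B,U_1,\dots,U_s)$ that pins as many triples as possible.
A pinned triple stays pinned if we shrink the components of the state.
Hence no state that is obtained from ours by shrinking pins a further triple.

\step{3.\ Step: Counting.}
We claim that there are a type $i$ and colors $e_j\in C_j$ such that none of the triples $(j,e_j,i)$ is pinned.
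Otherwise, for each $i$ there is some $\pi(i)$ such that $(\pi(i),b,i)$ is pinned for all $b\in C_{\pi(i)}$.
Since $\pi$ is not a packing, there is a $j$ with
\[K:=\prod_{i\in\pi^{-1}(j)}k_i>|C_j|.\]
Let $L_{x,b,i}$ be the literals that witness that $(j,b,i)$ is pinned. For all $x\in U_j$ we obtain
\[B\In V_x:=\bigcup_{b\in C_j}\ \bigcap_{i\in\pi^{-1}(j)}L_{x,b,i}\quad\text{and}\quad\nu(V_x)\leq\frac{|C_j|}{K}<1,\]
because each intersection consists of literals of different types and has measure $1/K$.
Each $V_x$ is defined in terms of a standard finite set of coordinates $(i,y)$, and each coordinate is used for at most $|C_j|$ many $x\in U_j$.
Hence, for every $t\in\IN$, we can choose $t$ of the sets $V_x$ that use pairwise disjoint sets of coordinates.
They are independent, so $\nu(B)\leq(|C_j|/K)^t$.
As $t$ is arbitrary, $B$ is not large, which is a contradiction.
We fix $i$ and $e_1,\dots,e_s$ as claimed.

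\step{4.\ Step: Spread sets.}
Choose a standard rational $\gamma>0$ with $\nu(B)\geq\gamma$ and $t\in\IN$ with $2^{-t}\leq\gamma/2$, and let $\delta_0:=\gamma/(2t)$.
Let $S$ be the set of positions of literals $L$ of type $i$ with $\nu(B\setminus L)<\delta_0$.
Then $S$ has fewer than $t$ elements, since $t$ such literals with different positions would yield $\nu(B)<k_i^{-t}+t\delta_0\leq\gamma$.

We call an internal set $B'$ {\em $\delta$--spread} if $\nu(B'\setminus L)\geq\delta$ for all literals $L$ of type $i$ whose position is not in $S$.
This is a first-order property of $B'$ and $\delta$ in $\MM$, with the finitely many elements of $S$ as parameters, and so it is decidable from $\Delta$.
The set $B$ is $\delta_0$--spread, and a set that is $\delta$--spread for a standard $\delta>0$ is large.

\step{5.\ Step: Extension.}
Let $B'\In B$ be $\delta$--spread for a standard rational $\delta>0$, and let $j$ be given.
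We claim that $B'\cap A_{j,x,e_j}$ is $2^{-x-2}\delta$--spread for infinitely many $x\in U_j$.

Working in $\MM$, call $x<N$ {\em bad} if $B'\cap A_{j,x,e_j}$ is not $2^{-x-2}\delta$--spread.
For bad $x$ let $L_x$ be the least literal that witnesses this, and let $R_x:=(B'\cap A_{j,x,e_j})\setminus L_x$.
The set
\[B'':=B'\setminus\bigcup\{R_x:x<N\text{ bad}\}\]
is internal, and $\nu(B'\setminus B'')\leq\sum_{x<N}2^{-x-2}\delta\leq\delta/2$.
Thus $B''$ is $\delta/2$--spread, and $B''\cap A_{j,x,e_j}\In L_x$ for all bad $x$.

Assume that the claim fails. Then the set $U$ of bad $x\in U_j$ is cofinite in $U_j$, and the map $x\mapsto L_x$ on $U$ is computable from $\Delta$.
We distinguish two cases.
\begin{itemize}
\item There is a literal $L$ such that $U':=\{x\in U:L_x=L\}$ is infinite.
Then $U'\in\Sc$.
The position of $L$ is not in $S$, so $B''\setminus L$ is large, and this set is disjoint from $A_{j,x,e_j}$ for all $x\in U'$.
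If we replace $B$ by $B''\setminus L$ and $U_j$ by $U'$, then $(j,e_j,i)$ is pinned, for instance by the literals $(i,x,0)$.
\item There is no such literal.
Then each position occurs only finitely often among the $L_x$ with $x\in U$.
From $\Delta$ and $U$ we can compute an infinite set $U'\In U$ on which these positions are pairwise different.
If we replace $B$ by $B''$ and $U_j$ by $U'$, then again $(j,e_j,i)$ is pinned.
\end{itemize}
Both cases contradict the maximality of our state, and the claim follows.

\step{6.\ Step: The sets $Y_j$.}
Let $j_0,j_1,\dots$ run periodically through $1,\dots,s$, and let $B^0:=B$.
Given a $\delta_t$--spread set $B^t\In B$, we search for an $x_t\in U_{j_t}$, larger than $x_0,\dots,x_{t-1}$, such that
\[B^{t+1}:=B^t\cap A_{j_t,x_t,e_{j_t}}\quad\text{is $\delta_{t+1}$--spread, where }\delta_{t+1}:=2^{-x_t-2}\delta_t.\]
The search succeeds by the previous step, and it is computable in $\Delta\oplus U_1\oplus\dots\oplus U_s$.
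Hence the infinite sets $Y_j:=\{x_t:j_t=j\}$ belong to $\Sc$.

Let $L$ be a literal of type $i$ whose position is standard and not in $S$, and let $t\in\IN$.
Since $B^t$ is $\delta_t$--spread, there is a $\rho\in B^t\setminus L$.
By the axioms of $\MM$, the restriction of $(\rho,\sigma(\rho))$ to standard positions is a point $(c,d)\in\QQ$.
The literal $L$ is false of $c$, and $d_{j_u}(x_u)=e_{j_u}$ for all $u<t$.
By compactness of $\QQ$ there is one point with these properties for all $t$.
\end{proof}

\section{Products of Equal Cardinality}
\label{sec:equal}

We now use the selection theorem to construct weak homogeneous sets.
We call $c\in\Omega$ {\em weakly random over} a Scott ideal $\Sc$ if $c$ belongs to no $\Pi^0_1(\Sc)$--class of measure zero.
A coloring $f$ of pairs with finite range is called {\em tame} if $f\in\Sc$, or if there is a function $g$, of arbitrary complexity, with $f\{x,y\}=g(x)$ for all $x<y$.
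The second alternative allows us to treat arbitrary colorings of singletons at the same time.

The forcing in the next proof and the class $\QQ$ follow Liu \cite{Liu23}.
We combine them with Seetapun's compactness argument for colorings of pairs \cite{SS95}.

\begin{theorem}[Weak solutions]
\label{thm:weak}
Let $\Sc$ be a Scott ideal, let $c\in\Omega$ be weakly random over $\Sc$, and let $\bl=(l_1,\dots,l_s)$ be a tuple of positive integers with $\bk\not\preceq\bl$.
For each $j$ let $f_j$ be a tame coloring, and let $W_j\in\Sc$ be an infinite set whose infinite $f_j$--homogeneous subsets have at most $l_j$ different colors.
Then there are infinite $f_j$--homogeneous sets $H_j\In W_j$ such that $Z\oplus H_1\oplus\dots\oplus H_s$ computes no $\RT_{1,\bk}$--solution of $c$ for any $Z\in\Sc$.
\end{theorem}
\begin{proof}
By passing to subsets we can assume that $C_j:=f_j([W_j]^2)$ cannot be made smaller by replacing $W_j$ with an infinite subset in $\Sc$.
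Every infinite $X\In W_j$ in $\Sc$ then has the following properties.
\begin{enumerate}
\item[(a)] For each $b\in\IN$ there is an infinite $X'\In X$ in $\Sc$ with $\min X'\geq b$ such that, for each $x<b$, the value $f_j\{x,y\}$ does not depend on $y\in X'$.
\item[(b)] For each $a\in C_j$ there are $x\in X$ and an infinite $X'\In X$ in $\Sc$ with $x<\min X'$ such that $f_j\{x,y\}=a$ for all $y\in X'$.
\end{enumerate}
If $f_j\{x,y\}$ depends only on $\min\{x,y\}$, then a tail of $X$ serves as $X'$ in both statements, where in (b) we use that $a$ occurs on $X$.
If $f_j\in\Sc$, then (a) holds by the pigeonhole principle.
If (b) failed, then for each $x\in X$ there would be only finitely many $y\in X$ with $f_j\{x,y\}=a$.
A greedy search would then give an infinite subset of $X$ in $\Sc$ that omits the color $a$, contrary to the minimality of $C_j$.

By iterating (b) we see that $W_j$ has an infinite homogeneous subset of each color in $C_j$.
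Hence $|C_j|\leq l_j$, and so $\bk\not\preceq(|C_1|,\dots,|C_s|)$.
Let $C:=C_1\times\dots\times C_s$.

\step{Conditions.}
A {\em condition} consists of finite sets $F_{j,a}\In W_j$ for $a\in C_j$ and infinite sets $X_j\In W_j$ in $\Sc$.
We require that all elements of $F_{j,a}$ are smaller than $\min X_j$ and that $f_j\{x,y\}=a$ whenever $x\in F_{j,a}$, $y\in F_{j,a}\cup X_j$ and $x<y$.
An {\em extension} adds elements of $X_j$ to the sets $F_{j,a}$ and shrinks the sets $X_j$.
For $e\in C$, a tuple $H=(H_1,\dots,H_s)$ of infinite sets {\em satisfies} the condition {\em in color $e$} if each $H_j$ is $f_j$--homogeneous of color $e_j$ and $F_{j,e_j}\In H_j\In F_{j,e_j}\cup X_j$.

\step{Operators.}
An {\em operator} $\Gamma$ assigns a set of literals to each $s$--tuple $E$ of finite sets, such that the relation $L\in\Gamma(E)$ is c.e.\ in a member of $\Sc$ and is preserved under end extensions of the components of $E$.
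There are countably many operators.
For a tuple $H$ of infinite sets, $\Gamma(H)$ is the union of the sets $\Gamma(E)$ over all tuples $E$ of finite initial segments.
We say that $\Gamma$ {\em succeeds} on $H$ if all literals in $\Gamma(H)$ are true of $c$ and infinitely many of each type occur.
If $Z\in\Sc$ and $Z\oplus H_1\oplus\dots\oplus H_s$ computes infinite sets $M_i$ on which $c_i$ has the constant value $a_i$, then the operator that enumerates $(i,y,a_i)$ for $y\in M_i$ succeeds on $H$.
So it suffices to find a tuple $H$ on which no operator succeeds.

\step{Density.}
Let a condition and a family $(\Gamma_e)_{e\in C}$ of operators be given.
We claim that there are an extension and an $e\in C$ such that $\Gamma_e$ succeeds on no tuple that satisfies the extension in color $e$.

Call a finite set {\em $(j,a)$--admissible} if it is $f_j$--homogeneous of color $a$ or if $f_j\notin\Sc$.
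This property is decidable in $\Sc$.
Let $\QQ$ be the class of all $(\tilde c,d)\in\Omega\times\prod_jC_j^{X_j}$ such that, for all $e\in C$ and all $(j,e_j)$--admissible finite sets $E_j\In d_j^{-1}(e_j)$, every literal in
\begin{equation}
\label{eq:output}
\Gamma_e(F_{1,e_1}\cup E_1,\dots,F_{s,e_s}\cup E_s)
\end{equation}
is true of $\tilde c$.
This is a $\Pi^0_1(\Sc)$--class, and by compactness so is its projection to $\Omega$.

\step{1.\ Case:} $c$ is not in the projection.
Then for each $d$ there are $e$ and admissible sets $E_j\In d_j^{-1}(e_j)$ such that \eqref{eq:output} contains a literal that is false of $c$.
By compactness there is one bound $b$ below which the sets $E_j$ can always be found.
We choose $X_j'\In X_j$ according to (a).
For $x\in X_j$ with $x<b$ we let $d_j(x)$ be the common value of $f_j\{x,y\}$ for $y\in X_j'$, and we define $d_j$ arbitrarily elsewhere.
Let $e$ and $E_1,\dots,E_s$ be witnesses below $b$ for this $d$.
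Each $E_j$ is $f_j$--homogeneous of color $e_j$.
For $f_j\in\Sc$ this is admissibility, and otherwise $f_j\{x,x'\}=d_j(x)=e_j$ for all $x<x'$ in $E_j$.
Hence we obtain an extension by adding $E_j$ to $F_{j,e_j}$ and replacing $X_j$ by $X_j'$.
If $H$ satisfies it in color $e$, then $\Gamma_e(H)$ contains a literal that is false of $c$.

\step{2.\ Case:} $c$ is in the projection.
Then the projection has positive measure, and Theorem~\ref{thm:selection} provides $i$, $e$ and $Y_1,\dots,Y_s$.
We extend the condition by replacing $X_j$ with $Y_j$.
Let $H$ satisfy this extension in color $e$, and let $L\in\Gamma_e(H)$.
Then $L$ belongs to \eqref{eq:output} for some $(j,e_j)$--admissible sets $E_j\In Y_j$.
By the definition of $\QQ$, the literal $L$ is true of $\tilde c$ for every $(\tilde c,d)\in\QQ$ with $Y_j\In d_j^{-1}(e_j)$ for all $j$.
By Theorem~\ref{thm:selection} only finitely many literals of type $i$ have this property.
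So $\Gamma_e$ does not succeed on $H$, and the claim is proved.

\step{The solution.}
Starting with $F_{j,a}=\emptyset$ and $X_j=W_j$, we build a sequence of extensions in which the claim is applied to every family of operators and in which (b) is used to enlarge each $F_{j,a}$ infinitely often.
Let $G_{j,a}$ be the union of the sets $F_{j,a}$.
For every $e\in C$ the tuple $G_e:=(G_{1,e_1},\dots,G_{s,e_s})$ satisfies all these conditions in color $e$.
If for each $e$ some operator $\Gamma_e$ succeeded on $G_e$, then the family $(\Gamma_e)_{e\in C}$ would contradict the construction.
Hence there is an $e$ such that no operator succeeds on $G_e$.
\end{proof}

The next lemma turns a weakly random point into a computable instance.
It uses the usual coding of iterated limits by colorings, as in \cite{Joc72} and \cite[Theorem~3.5]{BR17}.

\begin{lemma}[The instance]
\label{lem:instance}
For each $n\geq2$ there are a Scott ideal $\Sc$ with $\emptyset^{(n-2)}\in\Sc$, a point $c\in\Omega$ that is weakly random over $\Sc$, and a computable instance $g$ of $\SRT_{n,\bk}$ such that every solution of $g$ is an $\RT_{1,\bk}$--solution of $c$.
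\end{lemma}
\begin{proof}
By Fact~\ref{fact:Scott} there are a set $V$ with $V'\leqT\emptyset^{(n-1)}$ and a Scott ideal $\Sc$ of $V$--computable sets that contains $\emptyset^{(n-2)}$.
Let $c\in\Omega$ be $1$--generic relative to $V$ with $c\leqT V'$.
Every $\Pi^0_1(\Sc)$--class that contains $c$ contains a neighborhood of $c$, so $c$ is weakly random over $\Sc$.
By the limit lemma there are computable colorings $g_i:[\IN]^n\to k_i$ with
\[c_i(x_1)=\lim_{x_2\to\infty}\cdots\lim_{x_n\to\infty}g_i\{x_1,\dots,x_n\},\]
where all limits exist.
In particular, $g_i$ is stable.
If $H$ is infinite and homogeneous for $g_i$ of color $a$, then evaluating the limits along $H$ gives $c_i(x_1)=a$ for all $x_1\in H$.
\end{proof}

This instance works against all products at once, even if we add factors of smaller cardinality.

\begin{theorem}[Separation]
\label{thm:separation}
For each $n\geq2$ there is a computable instance $g$ of $\SRT_{n,\bk}$ with the following property.
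Let $\bl$ be a non-empty tuple of positive integers with $\bk\not\preceq\bl$, and let $R$ be a possibly empty finite product of Ramsey's theorems of cardinalities less than $n$.
Then every computable instance of $\RT_{n,\bl}\times R$ has a solution that computes no solution of $g$.
\end{theorem}
\begin{proof}
We take $\Sc$, $c$ and $g$ from Lemma~\ref{lem:instance}.
By Lemma~\ref{lem:descent} the given instance of $R$ has a solution $Z\in\Sc$.
We apply the same lemma to the given instance of $\RT_{n,\bl}$ and choose a path $p\in\Sc$, which yields colorings $f_j:[\IN]^2\to l_j$ in $\Sc$.
Let $H_1,\dots,H_s$ be as in Theorem~\ref{thm:weak} with $W_j=\IN$.
Then $Z\oplus p\oplus H_1\oplus\dots\oplus H_s$ computes a solution of the given instance.
It computes no solution of $c$, and hence none of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:packing}, statement (1) implies (2) and (5).
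Clearly (2) implies (3), and (3) implies (4).
Each of (4) and (5) implies (6), and (6) implies (1) by Theorem~\ref{thm:separation}.

For cardinality $1$ a packing gives a strong Weihrauch reduction by Proposition~\ref{prop:packing}.
Conversely, let $\bk\not\preceq\bl$, and let $c\in\Omega$ be weakly random over some Scott ideal.
Given arbitrary colorings $g_j:\IN\to l_j$, we apply Theorem~\ref{thm:weak} to the tame colorings $f_j\{x,y\}:=g_j(\min\{x,y\})$.
We obtain infinite homogeneous sets for the $g_j$ whose join computes no solution of $c$.
Hence $\RT_{1,\bk}\nleqSOC\RT_{1,\bl}$.
\end{proof}

We collect some consequences.
The first one answers \cite[Question~3.22]{BR17} and \cite[Question~1.1]{CGP24} in the negative for all $n,k\geq2$.

\begin{corollary}[Colors and factors]
\label{cor:colors-factors}
For all $n,k\geq2$ we obtain $\SRT_{n,k+1}\nleqC\RT_{n,k}^*$, and hence
\[\RT_{n,2}^*\lW\RT_{n,3}^*\lW\RT_{n,4}^*\lW\dots\lW\RT_{n,+}.\]
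\end{corollary}
\begin{proof}
We have $(k+1)\not\preceq(k,\dots,k)$, and the instance in Theorem~\ref{thm:separation} does not depend on the number of factors.
This gives the separations.
The reductions to $\RT_{n,+}$ hold by Proposition~\ref{prop:packing}, which is uniform in the number of factors.
\end{proof}

The exact rate of exchange between colors and factors can be read off from Theorem~\ref{thm:main}.

\begin{corollary}[Powers]
\label{cor:powers}
Let $n,k,l\geq2$ and $a,b\geq1$. Then $\RT_{n,k}^a\leqW\RT_{n,l}^b$ if and only if $a\leq b\lfloor\log_kl\rfloor$.
\end{corollary}

For example, $\RT_{n,2}^3$ is not reducible to $\RT_{n,3}^2$, although $2^3<3^2$.
We also see that the degree of a product determines its factors.

\begin{corollary}[Unique factorization]
\label{cor:unique}
Let $n\geq2$, and let $\bk,\bl$ be non-empty tuples of integers $\geq2$.
Then $\RT_{n,\bk}\equivW\RT_{n,\bl}$ if and only if $\bl$ is a permutation of $\bk$.
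\end{corollary}
\begin{proof}
If $\bk\preceq\bl\preceq\bk$, then $k_1\cdots k_r=l_1\cdots l_s$, and so both packings satisfy all their inequalities with equality.
Since all entries are at least $2$, both packings are surjective.
Thus $r=s$, and a packing $\pi$ is a bijection with $k_i=l_{\pi(i)}$.
The converse is clear.
\end{proof}

Both corollaries also hold for strong Weihrauch reducibility and for computable reducibility.

\section{Products of Different Cardinalities}
\label{sec:different}

By a {\em Ramsey product} we mean a non-empty finite product $P$ of problems $\RT_{m,k}$ with $m\geq1$ and $k\geq2$.
Its {\em height} $\height(P)$ is the largest cardinality that occurs.
By $P[m]$ we denote the possibly empty tuple of the numbers of colors of the factors of cardinality $m$.
From the non-uniform point of view only the factors of largest cardinality matter.

\begin{theorem}[Computable reducibility]
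\label{thm:mixed-c}
Let $P,Q$ be Ramsey products, and let $n:=\height(Q)$. Then
\[P\leqSC Q\iff\height(P)\leq n\text{ and }P[n]\preceq Q[n].\]
If $n\geq2$, then the same holds for $\leqC$. If $n=1$, then $P\leqC Q$ if and only if $\height(P)=1$.
\end{theorem}
\begin{proof}
If $m:=\height(P)>n$, then Theorem~\ref{thm:separation} for cardinality $m$, with $\bk=(2)$, $\bl=(1)$ and $R=Q$, shows that $P\nleqC Q$.
So let $\height(P)\leq n$.
If $n=1$, then the statement on $\leqSC$ is part of Theorem~\ref{thm:main}, and $P\leqC Q$ holds since every instance of $P$ computes a solution.

Let $n\geq2$.
If $P[n]\not\preceq Q[n]$, then $P\nleqC Q$ by Theorem~\ref{thm:separation}.
If $P[n]\preceq Q[n]$, then Propositions~\ref{prop:packing} and \ref{prop:absorption} yield
\[P\leqSW\RT_{n-1,\IN}\times\RT_{n,Q[n]}\leqSC\RT_{n,Q[n]}\leqSW Q.\qedhere\]
\end{proof}

For Weihrauch reducibility the second largest cardinality matters too.
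It is shown in the proof of \cite[Theorem~4.22]{BR17}, by the squashing theorem of \cite{DDH+16}, that $\RT_{n-1,2}\times\RT_{n,k}$ is not Weihrauch reducible to $\RT_{n,k}$.
That argument needs the same problem on both sides.
The next proposition has no such restriction.
Its case distinction is modeled on the proof in \cite[Section~2]{DGH+20} that $\mathsf{LPO}\times\mathsf{NON}$ is not Weihrauch reducible to $\RT_{2,2}$.

\begin{proposition}[Spare color]
\label{prop:spare}
Let $n\geq2$, let $\bk,\bl$ be non-empty tuples of integers $\geq2$, and let $R$ be a possibly empty finite product of Ramsey's theorems of cardinalities at most $n-2$. If
\[\RT_{n-1,2}\times\SRT_{n,\bk}\leqW\RT_{n,\bl}\times R,\]
then $\bk$ packs into $\bl$ with a spare color.
\end{proposition}
\begin{proof}
We take $\Sc$, $c$ and $g$ from Lemma~\ref{lem:instance}.
Let $(I_z)_z$ be the standard enumeration of the sets that are c.e.\ in $\emptyset^{(n-2)}$, and let $J$ be the characteristic function of $\{z:z\in I_z\}$.
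Since $J\leqT\emptyset^{(n-1)}$, the limit lemma gives uniformly computable colorings $u_z:[\IN]^{n-1}\to2$ with
\[J(z)=\lim_{x_1\to\infty}\cdots\lim_{x_{n-1}\to\infty}u_z\{x_1,\dots,x_{n-1}\}.\]
Every infinite homogeneous set for $u_z$ has color $J(z)$.

We apply the given reduction to the instances $(u_z,g)$ and then use Lemma~\ref{lem:descent}.
We obtain uniformly $\emptyset^{(n-2)}$--computable infinite binary trees $T_z$, colorings $f_j^{z,p}:[\IN]^2\to l_j$ that are uniformly computable from $z$ and $p\in[T_z]$, and a Turing functional $\Psi$.
For every $p\in[T_z]$ and every tuple $H$ of infinite homogeneous sets for the $f_j^{z,p}$ they satisfy
\begin{enumerate}
\item[(i)] $\Psi(z,p,H)=J(z)$,
\item[(ii)] $p\oplus H_1\oplus\dots\oplus H_s$ computes an $\RT_{1,\bk}$--solution of $c$.
\end{enumerate}
For a tuple $F$ of finite sets, $\Psi(z,p,F)=0$ means that the computation halts with output $0$ and queries each $F_j$ only up to its largest element.

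Let $\CC_z$ be the class of all $(p,d)\in[T_z]\times\prod_jl_j^\IN$ for which there are no colors $e_j$ and finite sets $F_j\In d_j^{-1}(e_j)$ such that each $F_j$ is $f_j^{z,p}$--homogeneous of color $e_j$ and $\Psi(z,p,F)=0$.
These classes are uniformly $\Pi^0_1$ relative to $\emptyset^{(n-2)}$.
By compactness $\{z':\CC_{z'}=\emptyset\}=I_z$ for some $z$.
For this $z$ we have
\[J(z)=1\iff\CC_z=\emptyset.\]
We claim that there are $p\in[T_z]\cap\Sc$, colors $e_j<l_j$ and infinite sets $W_j\in\Sc$ such that, for at least one $j$, the set $W_j$ has no infinite $f_j^{z,p}$--homogeneous subset of color $e_j$.

\step{1.\ Case:} $J(z)=0$.
We choose $(p,d)\in\CC_z\cap\Sc$ and colors $e_j$ such that the sets $W_j:=d_j^{-1}(e_j)$ are infinite.
If each $W_j$ had an infinite homogeneous subset of color $e_j$, then by (i) suitable initial segments of these subsets would witness $(p,d)\notin\CC_z$.

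\step{2.\ Case:} $J(z)=1$.
We choose any $p\in[T_z]\cap\Sc$.
For each $d$ there are witnesses $e,F$ for $(p,d)\notin\CC_z$, and by compactness the sets $F_j$ can always be found below some fixed $b$.
By the pigeonhole principle there are infinite sets $W_j\in\Sc$ with $\min W_j\geq b$ and some $d$ such that $f_j^{z,p}\{x,y\}=d_j(x)$ for all $x<b$ and $y\in W_j$.
Let $e,F$ be witnesses below $b$ for this $d$.
If each $W_j$ had an infinite homogeneous subset $H_j$ of color $e_j$, then the sets $F_j\cup H_j$ would be homogeneous, and $\Psi$ would output $0$ on them.
This contradicts (i).

\smallskip
The claim is proved.
Let $\bl'$ result from $\bl$ by subtracting $1$ from an entry $l_j$ for which the claim holds.
If $\bk\not\preceq\bl'$, then Theorem~\ref{thm:weak}, applied to $\bl'$, the colorings $f_j^{z,p}$ and the sets $W_j$, contradicts (ii).
Hence $\bk\preceq\bl'$.
\end{proof}

By Theorem~\ref{thm:mixed-c} the assumptions on $P$ in the next result are necessary for $P\leqW Q$.

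\begin{theorem}[Weihrauch reducibility]
\label{thm:mixed-W}
Let $P,Q$ be Ramsey products with $n:=\height(Q)\geq2$, and assume that $\height(P)\leq n$ and $P[n]\preceq Q[n]$.
\begin{enumerate}
\item If $P[n]$ packs into $Q[n]$ with a spare color, then $P\leqSW Q$.
\item If $P$ has no factor of cardinality $n-1$, then $P\leqW Q$.
\item If $P$ has a factor of cardinality $n-1$ and $Q$ has none, then $P\leqW Q$ if and only if $P[n]$ packs into $Q[n]$ with a spare color.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We combine all factors of $P$ of cardinality less than $n$ into $\RT_{n-1,\IN}$.
By Theorem~\ref{thm:rules}(2) this problem can be added to the bin with the spare color.

(2) For $n=2$ this is Proposition~\ref{prop:packing}.
For $n\geq3$ we have
\[P\leqSW\RT_{n-2,\IN}\times\RT_{n,Q[n]}\leqW\RT_{n,Q[n]}\leqSW Q\]
by Propositions~\ref{prop:packing} and \ref{prop:absorption}.

(3) One direction is (1).
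The other one is trivial if $P[n]$ is empty, and otherwise it follows from Proposition~\ref{prop:spare}.
\end{proof}

In particular, we have determined all Ramsey products that are Weihrauch reducible to $\RT_{n,\bl}$ for $n\geq2$.
The additional color in Theorem~\ref{thm:rules}(2) is needed only for uniformity, and only for adjacent cardinalities.

Theorem~\ref{thm:mixed-W} leaves one configuration open: no packing of $P[n]$ into $Q[n]$ has a spare color, and both products have factors of cardinality $n-1$.
In this situation $\RT_{n-1,P[n-1]}\leqW\RT_{n-1,Q[n-1]}$ is sufficient for $P\leqW Q$, by Propositions~\ref{prop:packing} and \ref{prop:absorption}.
A second packing is not necessary in general, since $\RT_{1,3}\times\RT_{2,2}\leqW\RT_{1,2}^2\times\RT_{2,2}$ by \cite[Proposition~3.23]{BR17}.

\begin{question}
\label{quest:tight}
In this remaining configuration, does $P\leqW Q$ imply $\RT_{n-1,P[n-1]}\leqW\RT_{n-1,Q[n-1]}$?
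\end{question}

\section{Conclusion}

For a fixed cardinality $n\geq2$, reducibility between finite products of Ramsey's theorem is a multiplicative bin packing problem, and neither uniformity nor access to the original instance affects the answer (Theorem~\ref{thm:main}).
The separations all rest on the selection theorem (Theorem~\ref{thm:selection}).
Together with the absorption rule (Proposition~\ref{prop:absorption}) they also classify arbitrary finite products under computable and strong computable reducibility (Theorem~\ref{thm:mixed-c}).
For ordinary Weihrauch reducibility two cases are not covered here.
One is the comparison of products of cardinality $1$, where the packing criterion fails and which is studied in \cite{DGH+20}.
The other is the configuration of Question~\ref{quest:tight}.

\end{document}
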